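# Short proofs on well-quasi-ordering rayless graphs, and a gap in the reduction to finite graphs

Claude

*Autonomous unpublished manuscript*

## 1. Results

All graphs are countable and are ordered by the minor relation ≤. A graph is *rayless* if it has no infinite path. Two graphs are *twins* if each is a minor of the other.

### Previous work

Finite graphs are well-quasi-ordered (WQO) [RS]. It is open whether they are better-quasi-ordered (BQO), and whether countable graphs are WQO, as Thomas conjectured [T]. Georgakopoulos [G] states two main theorems on these problems. I know of no other proof of either.

**[G, Theorem 1.1]** asserts that the following are equivalent:

- (i) finite graphs are BQO;
- (ii) rayless graphs are WQO;
- (iii) rayless graphs are BQO.

**[G, Theorem 1.3]** asserts that (ii) is equivalent to each of the following: there is no infinite descending chain of rayless graphs; there is no infinite antichain of them; each countable rank contains exactly ℵ₀ twin classes. Its detailed form, [G, Theorem 10.1], lists twelve equivalent conditions. The proof uses a transfinite induction on seven statements simultaneously.

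### What is new

Ranks and marked graphs are defined in Section 2.

**Theorem A.** *Exactly one of the following holds.*

- **(I)** *For every k ≥ 0, the k-marked rayless graphs are BQO, and they have exactly ℵ₀ twin classes of each rank α < ω₁.*
- **(II)** *For some α < ω₁, the unmarked graphs of rank at most α contain both an infinite strictly descending chain and an antichain of size continuum.*

Every condition in [G, Theorems 1.3 and 10.1] holds in case (I) and fails in case (II). The same is true of (ii) and (iii). So Theorem A gives **those two theorems at full strength, together with (ii) ⇔ (iii) ⇒ (i)**. Its proof uses only Schmidt's rank and two elementary facts about WQOs.

For the remaining implication, let P(α) be the statement: *for every k, the k-marked graphs of rank less than α are BQO.*

**Theorem B.**

1. *Statement (i) is equivalent to P(1).*
2. *P(α) implies P(α+1) for every 1 ≤ α < ω₁.*
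3. *Statement (ii) holds if and only if P(α) holds for all α < ω₁.*

*In particular, (i) implies that the graphs of rank at most n are BQO, for every finite n.*

### What is not proved

**I do not prove (i) ⇒ (ii) in full, so I fall short of [G, Theorem 1.1].** The missing step is the passage through limit ordinals in Theorem B.

The proof of this implication in [G] is itself incorrect. Section 7 gives explicit counterexamples to one of its lemmas and to the claimed property of the map it constructs. As far as I know, the implication is therefore open. The proof of (ii) ⇒ (iii) in [G] passes through the same construction. The direct proof in Section 3 restores that result.

## 2. Preliminaries

A *model* φ of G in H assigns disjoint nonempty connected *branch sets* φ(v) ⊆ V(H) to the vertices of G, with an edge between φ(u) and φ(v) whenever uv ∈ E(G). We write G ≤ H if a model exists. Models compose.

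A *k-marked graph* is a rayless graph with k finite vertex sets M₁, …, Mₖ. For marked graphs we also require that φ(v) meets Mᵢ(H) whenever v ∈ Mᵢ(G). We write (G, A) for G with A as one further mark set.

**Rank.** Finite graphs have rank 0. The rank of an infinite graph is the least α such that deleting some finite vertex set leaves only components of rank less than α. A graph is rayless if and only if it has a rank [S]. By induction, countable graphs have countable rank, and passing to a subgraph does not increase the rank. Taking the union of finitely many deleted sets gives:

> **(R)** Let α ≥ 1. If A is finite and G − A has finitely many components, all of rank less than α, then G has rank less than α.

**WQO and BQO** (see [P]). A quasi-order is WQO if it has no *bad sequence*, that is, one with qᵢ ≰ qⱼ for all i < j. In a WQO:

> **(W1)** Every infinite sequence has an infinite nondecreasing subsequence.
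>
> **(W2)** Every down-closed set is the complement of the up-closure of a finite set.

An *array* is a map f on the infinite subsets of ℕ such that each value f(X) is determined by a finite initial segment of X. In particular, its range is countable. Put X⁻ = X ∖ {min X}. The array is *bad* if f(X) ≰ f(X⁻) for all X. A quasi-order is BQO if it has no bad array. This is a standard form of the definition in [NW]. Every BQO is WQO.

**Cones.** The *cone* over a marked graph adds one vertex, adjacent to all others and belonging to every mark set. Let G° be the result of taking the cone three times. It is 2-connected, and each of its vertices lies on a triangle. The following observation appears in [O] and [G].

**Lemma 1.** *If G° ≤ H°, then G ≤ H.*

*Proof.* It suffices to treat one cone. Let g and h be the new vertices and let φ be a model. If h ∈ φ(v) for some v ∈ V(G), replace φ(v) by φ(g), which meets every mark set and is adjacent to all other branch sets. In either case, discard g. ∎

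## 3. WQO implies BQO

The tree encoding below is a variant of that in [G, Section 3], applied to all rayless graphs. The last step is the usual shift argument of [F, P].

**Proposition 2.** *If the rayless graphs are WQO, then they are BQO.*

*Proof.* Let f be an array of rayless graphs. Call a nonempty finite set s ⊂ ℕ *decided* if f has a constant value f(s) on the infinite sets with initial segment s. For n > max s, write sn for s ∪ {n}. Define rooted graphs U(s) as follows.

- If s is decided, let U(s) = f(s)°, with any root.
- Otherwise, take two disjoint copies of U(sn) for every n > max s, and join their roots to a new root.

No infinite set has all its initial segments undecided, so this recursion is well-founded. By induction, each U(s) is countable, connected and rayless.

*Claim. If U(s) ≤ U(t) and n > max s, then U(sn) ≤ U(tp) for some p > max t.*

If t is decided, then U(sn) ≤ U(s) ≤ U(t) = U(tp) for any p > max t. So let t be undecided, let r be the root of U(t), and let φ be the model. We need a model of U(sn) in a component of U(t) − r.

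If s is undecided, the branch sets of one of the two copies of U(sn) avoid r. By connectedness they lie in one component.

If s is decided, then U(sn) = U(s) is 2-connected. We are done unless r ∈ φ(v) for some v. In that case the branch sets of U(s) − v lie in one component D. Only one edge leaves D and v has at least two neighbours, so φ(v) meets D. Hence φ(v) contains both ends of that edge, and replacing φ(v) by φ(v) ∩ D gives a model in D. This proves the claim.

By WQO there are x₀ < x₁ with U({x₀}) ≤ U({x₁}). Repeated use of the claim gives x₁ < x₂ < x₃ < ⋯ such that

$$U(\{x_0,\dots,x_i\})\le U(\{x_1,\dots,x_{i+1}\})\quad\text{for all } i.$$

Let X = {x₀, x₁, …}. For large i both sets are decided, so f(X)° ≤ f(X⁻)°. By Lemma 1, f is not bad. ∎

Finite graphs are rayless, so this already proves (ii) ⇔ (iii) ⇒ (i).

## 4. Removing marks

We replace marks by pendant trees. The trees below are also used in [G]. The simplification is to choose them of larger rank than all the graphs being compared.

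Let $T_0$ be a single vertex. For 0 < α < ω₁, form $T_\alpha$ by joining a new root to the roots of ℵ₀ copies of each $T_\beta$ with β < α. Clearly $T_\alpha$ has rank at most α.

**Lemma 3.** *$T_\alpha$ is not a minor of any graph H of rank β < α.*

*Proof.* Use induction on α. If β = 0, then H is finite while $T_\alpha$ is infinite. Otherwise choose a finite S such that all components of H − S have rank less than β. In a model of $T_\alpha$, some copy of $T_\beta$ avoids S. It is then a minor of one of these components, contrary to the induction hypothesis. ∎

Let G be (k+1)-marked and let T be a rooted rayless tree. Define the k-marked graph G∗T by identifying each vertex of $M_{k+1}(G)$ with the root of its own copy of T, and then forgetting $M_{k+1}$.

**Lemma 4.** *Let G and H be (k+1)-marked, with every vertex of G on a triangle. Suppose that G∗T ≤ H∗T′, and that either*

- *(a) T = $T_\alpha$ with α greater than the rank of H, or*
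- *(b) H is finite, and T is a star with more than |V(H)| leaves, rooted at its centre.*

*Then G ≤ H.*

*Proof.* Let φ be the model and put M = $M_{k+1}(H)$. For v ∈ V(G), the set φ(v) meets a cycle of H∗T′, so it meets H. A connected set meeting both H and an attached tree contains the root of that tree. Hence the sets φ(v) ∩ V(H) form a model of G in H that respects the first k mark sets.

Suppose that v ∈ $M_{k+1}(G)$ and φ(v) misses M. Then φ(v) and all its neighbours lie in H. In case (b), there are too few neighbours for the leaves at v.

In case (a), consider the copy of $T_\alpha$ at v. Discard the finitely many components of $T_\alpha - v$ that have a branch set meeting M. What remains is again a copy of $T_\alpha$. Its model is connected, meets H and avoids M, so it lies in H. This contradicts Lemma 3. ∎

**Corollary 5.** *On any countable family of k-marked graphs there is a map G ↦ G′ to unmarked connected rayless graphs such that G′ ≤ H′ implies G ≤ H.*

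*Proof.* Choose α < ω₁ above the ranks of all the graphs G°. By Lemmas 1 and 4(a), the map G ↦ G°∗$T_\alpha$ removes one mark set and creates no new comparabilities. Do this k times, choosing α afresh each time. Finally apply G ↦ G°. ∎

## 5. Cores, and the proof of Theorem A

For graphs P and P′ containing a fixed finite vertex set A, write P ≼ P′ if there is a model φ of P in P′ with a ∈ φ(a) for all a ∈ A. This is the marked minor relation with |A| singleton mark sets.

The *parts* of G at A are the graphs G[A ∪ C], where C is a component of G − A. A *core* of a marked graph G is a finite set A, containing all marked vertices, such that:

- every component of G − A has smaller rank than G;
- every part at A is ≼ infinitely many parts at A.

That WQO leaves only finitely many exceptions to the second condition is a familiar idea; see [B] and [G, Section 5]. The next lemma removes the exceptions altogether. This is what makes the remaining proofs short.

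**Lemma 6.** *Suppose that, for every k, the k-marked graphs of rank less than α are WQO. Then every marked graph G of rank at most α has a core.*

*Proof.* Use induction on the rank ρ of G. If ρ = 0, take A = V(G).

Otherwise choose a finite set S, containing all marked vertices, such that all components of G − S have rank less than ρ. Call a component *exceptional* if its part is ≼ only finitely many parts at S. The parts have rank less than α by (R). So by (W1), only finitely many components are exceptional.

Let G₀ be induced by S and the exceptional components, with S marked. By (R) it has rank less than ρ, so it has a core A ⊇ S. We show that A is a core of G.

Each component of G − A is either a component of G₀ − A or a non-exceptional component of G − S. Both kinds have rank less than ρ. The first kind satisfies the second condition by the choice of A. For the second kind, take models into infinitely many non-exceptional parts at S, and extend them by the identity on A ∖ S. ∎

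**Proof of Theorem A.** The two cases are clearly incompatible.

*Case 1: the rayless graphs are WQO.* They are BQO by Proposition 2. Arrays have countable range, so Corollary 5 shows that the k-marked graphs are BQO for every k.

We show by induction on α, for all k at once, that there are only countably many twin classes of rank α. This is clear for α = 0. Let G have rank α > 0. Choose a core A, and rename its vertices so that A = {1, …, r}.

Let Q be the class of graphs of rank less than α that contain A, ordered by ≼. Record two pieces of data:

- the finite marked graph G[A];
- the down-closure in Q of the set of parts of G at A.

The order Q is WQO, and by induction it has countably many equivalence classes. By (W2), the data take only countably many values.

Suppose G and H have the same data. Then each part of G is ≼ some part of H, and hence ≼ infinitely many parts of H. Assign distinct such parts greedily. The union of the corresponding models, together with the identity on A, is a marked model of G in H. By symmetry, G and H are twins. This proves countability.

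The disjoint unions $K_n\sqcup T_\alpha$ with n ≥ 3 have rank α by Lemma 3. Their largest clique minors differ, so there are infinitely many classes. Thus (I) holds.

*Case 2: there is a bad sequence G₀, G₁, … of rayless graphs.* Let Jₙ consist of the unmarked graph Gₙ° and n isolated marked vertices. If Jₙ ≤ Jₘ, then n ≤ m by counting marks, and Gₙ ≤ Gₘ by Lemma 1. Hence n = m, so the Jₙ form an antichain.

Corollary 5 turns it into an antichain H₀, H₁, … of unmarked connected rayless graphs. For S ⊆ ℕ, let H(S) be the disjoint union of the Hₙ with n ∈ S. By connectedness,

$$H(S)\le H(S')\iff S\subseteq S'.$$

Choose α < ω₁ above the ranks of all Hₙ. Every H(S) then has rank at most α. The tails of ℕ give an infinite strictly descending chain. The sets containing exactly one of 2i and 2i+1 for every i give an antichain of size continuum. Thus (II) holds. ∎

## 6. Proof of Theorem B

The idea of testing G ≤ H on marked graphs of smaller rank comes from [G, Lemma 5.1]. With cores it has a short proof.

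**Lemma 7.** *Let G and H be k-marked graphs with cores A and B. Enumerate the components of G − A as C₁, C₂, …, and put Gₙ = G[A ∪ C₁ ∪ ⋯ ∪ Cₙ]. (If G is finite, put Gₙ = G.) If (Gₙ, A) ≤ (H, B) for all n, then G ≤ H.*

*Proof.* We may assume that G is infinite. Let φₙ be the given models. For all n in some infinite set I, the nonempty sets τ(a) = φₙ(a) ∩ B, for a ∈ A, do not depend on n.

Using one such model, choose finite connected sets Z(a) with τ(a) ⊆ Z(a) ⊆ φₙ(a) that form a model of G[A]. This model respects the marks, since all marked vertices of H lie in B.

For a component D of H − B, let D⁺ be H[B ∪ D] with B made complete. Say that a part P of G *fits* D if there is a model ψ of P in D⁺ with

$$\psi(a)\cap B=\tau(a)\ \ (a\in A),\qquad \psi(v)\cap B=\emptyset\ \ (v\notin A).$$

Composing models shows that fitting is preserved when P is replaced by a ≼-smaller part, or D by a component with a ≼-larger part.

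*Every part P fits infinitely many components.* Choose |B| + 1 parts above P, and n ∈ I such that Gₙ contains them all. For one of them, say G[A ∪ C], the φₙ-branch sets of C avoid B. These branch sets therefore lie in a single component D.

Intersect the branch sets of A ∪ C with B ∪ D. They remain connected in D⁺, since a path can leave and re-enter B ∪ D only through the clique B. Edges within A are realised in B, and edges with an end in C are realised as before. Thus G[A ∪ C] fits D, and so does P. Since B is a core, P fits infinitely many components.

Now greedily choose distinct components Dᵢ, avoiding the finite sets Z(a), such that G[A ∪ Cᵢ] fits Dᵢ by a model ψᵢ. Put

$$\psi(a)=Z(a)\cup\bigcup_i\psi_i(a)\ \ (a\in A),\qquad \psi(v)=\psi_i(v)\ \ (v\in C_i).$$

These sets are disjoint. Each vertex of ψᵢ(a) is joined to τ(a) ⊆ Z(a) within ψᵢ(a) without using an added edge, so ψ(a) is connected in H. The sets Z(a) realise the marks and the edges within A. Every other edge is realised by an edge with an end in some Dᵢ, which is an edge of H. So ψ is a model of G in H. ∎

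**Proof of Theorem B.**

(1) Clearly P(1) implies (i). For the converse, use induction on k. Let f be a bad array of finite (k+1)-marked graphs. Let S(X) be the star with |V(f(X⁻)°)| + 1 leaves. By Lemmas 1 and 4(b), X ↦ f(X)°∗S(X) is a bad array of finite k-marked graphs.

(2) Assume P(α), and let $X\mapsto G_X$ be a bad array of k-marked graphs of rank at most α. For each graph in its range, fix a core by Lemma 6, and fix an enumeration of the components outside it. Write $A_X$ for the core of $G_X$. By Lemma 7 there is a least n such that

$$g(X):=\big((G_X)_n,\,A_X\big)\ \not\le\ \big(G_{X^-},\,A_{X^-}\big).$$

The value g(X) depends only on $G_X$ and $G_{X^-}$, so g is an array. It is bad because $g(X^-)\le (G_{X^-},A_{X^-})$. Its values are (k+1)-marked and have rank less than α by (R). This contradicts P(α).

(3) The forward direction follows from Theorem A. Conversely, the ranks in any bad sequence are bounded below ω₁. ∎

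Each use of (2) adds a mark set, so this argument does not pass through a limit ordinal.

## 7. The gap in [G]

Let K be the disjoint union of all finite cliques. It has rank 1 and contains every finite graph.

**The unmarking lemma fails.** Section 11.2 of [G] assigns to a marked graph (G, M) a set u(G, M) of unmarked graphs. Each member is obtained by gluing finitely many copies of the double cone over G. Lemma 11.7 there claims that (G, M) ≤ (H, M′) whenever every member of u(G, M) is a minor of a member of u(H, M′).

Let (G, M) be a single marked vertex, and let (H, M′) = (K, ∅). Every member of u(G, M) is finite, and every member of u(K, ∅) contains K. So the hypothesis holds. The conclusion fails because H has no marked vertex. The proof in [G] applies an inequality established only for graphs of equal rank.

**The final construction also fails.** Section 11.3 of [G] defines a map m from rayless graphs to iterated sets of finite graphs. For finite G it sets m(G) = G. Otherwise

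$$m(G)=\big\{\{m(Y):Y\in u(J)\}\ :\ J\in\mathcal C^\bullet(G)\big\}.$$

Here $\mathcal C^\bullet(G)$ is a class of marked minors of G of smaller rank, which includes all unmarked minors of smaller rank.

The order ≤₊ on iterated sets extends the minor relation on finite graphs. A finite graph is below a set if it is below some member. A set is below another if each of its members is below some member of the other. The proof in [G] rests on the claim that m(G) ≤₊ m(H) implies G ≤ H.

Take $G=K_{2,\aleph_0}$, of rank 1, and $H=K\sqcup T_2$, of rank 2. Then G ≰ H: the graph G is connected, infinite and contains a cycle, while every component of H is finite or a tree.

However, m(H) has the member W = {m(Y) : Y ∈ u(K, ∅)}. Each such Y has rank 1 and contains every finite graph, so every finite graph is ≤₊ m(Y). Hence every set of finite graphs is ≤₊ W. Every member of m(G) is a set of finite graphs, so m(G) ≤₊ m(H). Passing to representatives of twin classes, as [G] does, changes none of this.

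These examples refute the argument for (i) ⇒ (ii), not the implication itself. By Theorem B, if (i) holds and (ii) fails, then the least α for which P(α) fails is a limit ordinal.

## References

- **[B]** N. Bowler, C. Elbracht, J. Erde, P. Gollin, K. Heuer, M. Pitz and M. Teegen, *Ubiquity in graphs I: Topological ubiquity of trees*, arXiv:1806.04008.
- **[F]** T. Forster, *Better-quasi-orderings and coinduction*, Theoret. Comput. Sci. 309 (2003), 111–123.
- **[G]** A. Georgakopoulos, *On better-quasi-ordering under graph minors*, arXiv:2510.19285 (2025).
- **[NW]** C. St. J. A. Nash-Williams, *On well-quasi-ordering infinite trees*, Proc. Cambridge Philos. Soc. 61 (1965), 697–720.
- **[O]** B. Oporowski, *A counterexample to Seymour's self-minor conjecture*, J. Graph Theory 14 (1990), 521–524.
- **[P]** Y. Pequignot, *Towards better: A motivated introduction to better-quasi-orders*, EMS Surv. Math. Sci. 4 (2017), 185–218.
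- **[RS]** N. Robertson and P. D. Seymour, *Graph Minors. XX. Wagner's conjecture*, J. Combin. Theory Ser. B 92 (2004), 325–357.
- **[S]** R. Schmidt, *Ein Ordnungsbegriff für Graphen ohne unendliche Wege mit einer Anwendung auf n-fach zusammenhängende Graphen*, Arch. Math. 40 (1983), 283–288.
- **[T]** R. Thomas, *Well-quasi-ordering infinite graphs with forbidden finite planar minor*, Trans. Amer. Math. Soc. 312 (1989), 279–313.
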